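\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An elementary count of integer colorings with no rainbow 3-term arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Broersma and Wang proved that a sufficiently dense set $A\subseteq[n]$ has at most $\binom r2 2^{|A|}+2^{n-n/(36\log_2 n)}$ colorings with $r$ colors and no rainbow 3-term arithmetic progression. We give a short proof from first principles, with no container theorem, supersaturation or stability argument. It covers a wider range of densities and reduces the error term to $2^{n-n/120}$. We also show that Roth's theorem can replace Szemer\'edi's in proving that $[n]$ has more such colorings than any of its proper subsets.
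\end{abstract}

\section{Introduction}
\label{sec:intro}

How many colorings of a discrete structure avoid a given pattern, and what do most of them look like? Questions of this kind go back to Erd\H{o}s and Rothschild \cite{Erd}, who considered edge-colorings of graphs with no monochromatic clique. When the forbidden pattern is rainbow, one can avoid it by using too few colors, and often almost all admissible colorings arise in this way. This was proved for rainbow triangles in complete graphs by Balogh and Li \cite{BaLi} and by Bastos, Benevides and Han \cite{BaBH}. Rainbow sums of integers were treated by Cheng, Jing, Li, Wang and Zhou \cite{CJLWZ}.

Our subject is the corresponding problem for progressions. Write $[n]=\{1,\ldots,n\}$. A \emph{3-AP} is a set $\{a,a+d,a+2d\}$ of integers with $d\neq0$. An \emph{$r$-coloring} $c\colon A\to[r]$ of a set $A\subseteq[n]$ is \emph{rainbow 3-AP-free} if no 3-AP contained in $A$ receives three different colors. Let $g_r(A)$ be the number of these colorings. For nonempty $A$, those with at most two colors give
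\begin{equation}\label{eq:lower}
g_r(A)\geq\binom r2\bigl(2^{|A|}-2\bigr)+r.
\end{equation}
The main theorem of Li, Broersma and Wang is the following upper bound.

\begin{theorem}[{\cite[Theorem 1.2]{LBW}}]\label{th:LBW}
Let $r\geq3$ and $0<\xi\leq\frac{3}{13+8\log_2r}$. If $n$ is sufficiently large, then every $A\subseteq[n]$ with $|A|\geq(1-\xi)n$ satisfies
$$g_r(A)\leq\binom r2 2^{|A|}+2^{-\frac{n}{36\log_2n}}2^n.$$
\end{theorem}

Their proof starts from the hypergraph container theorem \cite{BaMS,SaTh}, which covers the colorings by a small number of assignments of color lists. Two supersaturation estimates are then used to show that, in each assignment that matters, almost all lists have size two and almost all lists are equal. A last count deals with the colorings that leave the common list somewhere. Lin, Wang and Zhou \cite{LWZ} extended the result to longer progressions, for $\xi\leq r^{-3}/2$, and Li and Wang \cite{LiWa} recently obtained an analogue for generalized Sidon equations. Both papers also use containers followed by a stability analysis. We know of no earlier proof of Theorem~\ref{th:LBW} that avoids these tools.

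We prove the following stronger statement without appealing to any outside result.

\begin{theorem}\label{th:main}
Let $r\geq3$, let $n$ be sufficiently large in terms of $r$, and let $A\subseteq[n]$ satisfy $|A|\geq\bigl(1-\frac{3}{8\log_2r}\bigr)n$. Then at most $2^{n-n/120}$ rainbow 3-AP-free $r$-colorings of $A$ use three or more colors. Consequently,
$$g_r(A)\leq\binom r2 2^{|A|}+2^{-\frac n{120}}2^n.$$
\end{theorem}

Theorem~\ref{th:LBW} follows, since $\frac{3}{13+8\log_2r}<\frac{3}{8\log_2r}$ and $36\log_2n\geq120$ for large $n$. Together with (\ref{eq:lower}), we also recover the typical structure found in \cite{LBW}.

\begin{corollary}\label{co:typical}
For $r\geq3$ we have $g_r([n])=\bigl(\binom r2+O(2^{-n/120})\bigr)2^n$, and the proportion of rainbow 3-AP-free $r$-colorings of $[n]$ that use more than two colors is $O(2^{-n/120})$.
\end{corollary}

The proof rests on one observation: if $w+d$ and $w+2d$ have different colors, then $w$ has one of these two colors. Call $w$ \emph{quiet} if this happens for few $d$. A small random sample supplies a list of two colors for every element that is not quiet. If a quiet element exists, then the colors on its parity class can mostly be copied from other elements, and there are few such colorings. If none exists, then all lists have size two. Among any three colors, one is then missing from a third of the lists, and a single element of that color excludes all but an exponentially small share of the colorings from the lists. There is no need to show that the lists agree with each other.

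Several ingredients have precedents. Describing an object through a small part of it is the idea behind the work of Kleitman and Winston \cite{KlWi} and behind containers in general, and our sampling lemma is in the spirit of the random construction of Saxton and Thomason \cite{SaTh2}. The language of templates is from \cite{FaOU}. The relation $c(w+d)=c(w+2d)$ around an element of a rare color is used for cyclic groups in \cite[Section~4]{LBW}. Gaining a constant factor from each of many disjoint pairs is the final step in \cite[Lemma~3.5]{LBW}; see also \cite{CJLWZ}. What we add is the division according to quiet elements, and the observation that this final step can be carried out for arbitrary lists of size two.

Li, Broersma and Wang also identified the subset of $[n]$ with the most colorings.

\begin{theorem}[{\cite[Theorem 1.4]{LBW}}]\label{th:subset}
If $r\geq3$ and $n$ is sufficiently large, then $g_r(A)<g_r([n])$ for every proper subset $A$ of $[n]$.
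\end{theorem}

They deduced this from Szemer\'edi's theorem for long progressions. Our method needs only Roth's theorem \cite{Roth}, in the counting form due to Varnavides \cite{Var}. Some such input is unavoidable. If $A$ contains no 3-AP, then Theorem~\ref{th:subset} and Corollary~\ref{co:typical} give $r^{|A|}=g_r(A)\leq r^22^n$ for each fixed $r$ and large $n$, which implies Roth's theorem.

Section~\ref{sec:pre} sets up notation and contains the sampling lemma. In Section~\ref{sec:proof} we prove Theorem~\ref{th:main} and then Theorem~\ref{th:subset}.

\section{Notation and preliminaries}
\label{sec:pre}

From now on $r\geq3$ is fixed and $n$ is large. All $o(\cdot)$ terms are uniform in the set $A\subseteq[n]$. We will use twice that the number of ways to choose at most $2n^{3/4}$ elements of $[n]$ and color them is at most
\begin{equation}\label{eq:sparse}
(rn+1)^{2n^{3/4}}=2^{o(n)}.
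\end{equation}

For $w\in[n]$, let $G_w$ be the graph on $[n]$ whose edges are the pairs $\{w+d,w+2d\}\subseteq[n]$ with $d\neq0$. Each edge forms a 3-AP with $w$. Apart from the isolated vertex $w$, the components of $G_w$ are paths of the form $w+d,w+2d,w+4d,\ldots$. Hence
\begin{equation}\label{eq:matching}
\text{any $m$ edges of $G_w$ include a matching with at least $m/2$ edges.}
\end{equation}

\begin{definition}[Quiet element, template]\label{de:quiet}
Let $c$ be an $r$-coloring of $A\subseteq[n]$. A pair of integers is \emph{bichromatic} if both lie in $A$ and their colors differ. An element $w\in A$ is \emph{quiet} (for $c$) if $G_w$ has fewer than $n^{3/4}$ bichromatic edges. A \emph{template} is a function $P$ assigning to each $z\in[n]$ a set $P(z)\subseteq[r]$ of exactly two colors.
\end{definition}

\begin{lemma}[Sampling]\label{le:sample}
For every $A\subseteq[n]$ there is a family $\mathcal P$ of $2^{o(n)}$ templates with the following property. For each rainbow 3-AP-free $r$-coloring $c$ of $A$, some $P\in\mathcal P$ satisfies $c(w)\in P(w)$ for all $w\in A$ that are not quiet.
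\end{lemma}

\begin{proof}
Each $r$-colored set $S\subseteq A$ with $|S|\leq2n^{2/3}$ defines a template: let $P(w)$ consist of the two colors on the lexicographically first bichromatic edge of $G_w$ inside $S$, and let $P(w)=\{1,2\}$ if there is no such edge. Let $\mathcal P$ be the family of these templates. By (\ref{eq:sparse}), $|\mathcal P|\leq2^{o(n)}$.

Given $c$, put each element of $A$ into $S$ independently with probability $n^{-1/3}$. By Markov's inequality, $|S|\leq2n^{2/3}$ with probability at least $1/2$. If $w\in A$ is not quiet, then $G_w$ has at least $n^{3/4}/2$ disjoint bichromatic edges by (\ref{eq:matching}). The probability that $S$ contains none of them is at most
$$(1-n^{-2/3})^{n^{3/4}/2}\leq e^{-n^{1/12}/2}<\frac1{2n}.$$
So some $S$ with $|S|\leq2n^{2/3}$ contains a bichromatic edge of $G_w$ for every $w\in A$ that is not quiet. Since $c$ has no rainbow 3-AP, $c(w)$ is one of the two colors on any such edge. The template defined by $S$ and $c|_S$ is therefore as required.
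\end{proof}

\section{Proofs of Theorems~\ref{th:main} and \ref{th:subset}}
\label{sec:proof}

Theorem~\ref{th:main} follows from two counting lemmas. The density of $A$ matters only in the first.

\begin{lemma}\label{le:quiet}
Let $A\subseteq[n]$ satisfy $n-|A|\leq\frac{3n}{8\log_2r}$. Then at most $2^{7n/8+o(n)}$ rainbow 3-AP-free $r$-colorings of $A$ have a quiet element.
\end{lemma}

\begin{proof}
Given such a coloring $c$, take a template $P$ from Lemma~\ref{le:sample}, and form a set $W$ by picking one quiet element from each parity class that has one. There are $2^{o(n)}$ possibilities for $(P,W)$, so we may fix this pair. Put $k=|W|\in\{1,2\}$.

Let $D$ be the set of $z\in A$ that have the same parity as some $w\in W$, and define $f\colon D\to[n]$ by $f(z)=(z+w)/2$ for this $w$. Then $f$ is injective on each parity class, and $\{z,f(z)\}$ is an edge of $G_w$ unless $z=w$.

The map $f$ has $o(n)$ cycles, fixed points included. Indeed, if $f^\ell(z)=z$ and the $\ell$ steps use $w_0,\ldots,w_{\ell-1}\in W$ in turn, then $(2^\ell-1)z=\sum_{j}2^jw_j$. So there are at most $2^\ell$ cycles of length $\ell$, and at most $2\sqrt n$ of length up to $\frac12\log_2n$. Since cycles are disjoint, there are at most $2n/\log_2n$ longer ones.

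We record the following information about $c$.
\begin{itemize}
\item[(i)] The colors on $A\setminus D$. This set lies in $2-k$ parity classes and has no quiet element, so $P$ leaves at most $2^{(2-k)\lceil n/2\rceil}$ possibilities.
\item[(ii)] The colors of the elements $z\in D$ with $f(z)\notin A$. There are at most $k(n-|A|)$ such elements, giving at most $r^{k(n-|A|)}\leq2^{3kn/8}$ possibilities.
\item[(iii)] The set of $z\in D$ for which $\{z,f(z)\}$ is bichromatic, with their colors. The members of $W$ are quiet, so this set has at most $2n^{3/4}$ elements. By (\ref{eq:sparse}) there are $2^{o(n)}$ possibilities.
\item[(iv)] The color of the least element of each cycle of $f$. There are $r^{o(n)}$ possibilities.
\end{itemize}
If the color of $z\in A$ is not recorded, then $z\in D$, $f(z)\in A$ and $c(z)=c(f(z))$. By (iv), the sequence $z,f(z),f^2(z),\ldots$ reaches an element whose color is recorded, and the first such element has color $c(z)$. Thus the record determines $c$. The number of records is at most
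$$2^{(2-k)n/2+3kn/8+o(n)}=2^{(1-k/8)n+o(n)}\leq2^{7n/8+o(n)}.\qedhere$$
\end{proof}

\begin{lemma}\label{le:three}
Let $A\subseteq[n]$ and let $P$ be a template. At most $rn\,2^n(3/4)^{n/48-1}$ rainbow 3-AP-free $r$-colorings $c$ of $A$ use three or more colors and satisfy $c(z)\in P(z)$ for all $z\in A$.
\end{lemma}

\begin{proof}
Take three colors used by $c$. Every list $P(z)$ misses at least one of them, so for one of them, say $i$, the set $B=\{z\in[n]\colon i\notin P(z)\}$ has at least $n/3$ elements. Pick $w\in A$ with $c(w)=i$. There are at most $rn$ possibilities for $(i,w)$, and we fix one.

A vertex $z\neq w$ has a neighbor in $G_w$ if it has the same parity as $w$, and also if $(w+1)/2\leq z\leq(w+n)/2$. This interval contains at least $\lfloor n/2\rfloor$ integers, of which at least $\lfloor n/4\rfloor$ have parity opposite to $w$. So $G_w$ has at most $1+\lceil n/2\rceil-\lfloor n/4\rfloor\leq n/4+3$ isolated vertices, and at least $n/12-3$ vertices of $B$ are not isolated. Hence at least $n/24-2$ edges meet $B$. By (\ref{eq:matching}), we can fix a matching $M$ of at least $n/48-1$ such edges.

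Let $\{y,z\}\in M$ with $z\in B$. Choose $j\in P(y)\setminus\{i\}$ and then $j'\in P(z)\setminus\{j\}$. The colors $i,j,j'$ are distinct. If $y,z\in A$, then $(c(y),c(z))\neq(j,j')$, since otherwise $\{w,y,z\}$ would be rainbow. So there are at most three ways to color $\{y,z\}\cap A$, and this also holds if $y$ or $z$ is outside $A$. Each element of $A$ not covered by $M$ has at most two possible colors. This leaves at most $3^{|M|}2^{n-2|M|}=2^n(3/4)^{|M|}$ colorings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider the rainbow 3-AP-free $r$-colorings of $A$ that use three or more colors. Lemma~\ref{le:quiet} bounds the number with a quiet element. By Lemma~\ref{le:sample}, each of the others is counted in Lemma~\ref{le:three} for one of $2^{o(n)}$ templates. Since $\log_2(4/3)>2/5$, the total is at most
$$2^{7n/8+o(n)}+2^{n+o(n)}(3/4)^{n/48}\leq2^{n-n/120}$$
for large $n$. At most $\binom r2 2^{|A|}$ colorings use fewer than three colors.
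\end{proof}

For Theorem~\ref{th:subset} we also have to handle sparser sets. Here, and only here, we quote a result.

\begin{theorem}[Roth \cite{Roth}, Varnavides \cite{Var}]\label{th:Var}
For each $\delta>0$ there is $\gamma>0$ such that, for all large $n$, every $U\subseteq[n]$ with $|U|\geq\delta n$ contains at least $\gamma n^2$ 3-APs.
\end{theorem}

\begin{lemma}\label{le:any}
Let $\eta>0$. If $n$ is large in terms of $r$ and $\eta$, then $g_r(A)\leq2^{|A|+\eta n}$ for all $A\subseteq[n]$.
\end{lemma}

\begin{proof}
Choose $0<\varepsilon<1/2$ with $(er/\varepsilon)^\varepsilon\leq2^{\eta/2}$, and take $\gamma$ from Theorem~\ref{th:Var} with $\delta=\varepsilon/2$. For $W\subseteq A$, let $D(W)$ be the set of $z\in A$ such that $w<z$ and $(z+w)/2\in A$ for some $w\in W$. For $z\in D(W)$, put $f(z)=(z+w)/2$, using the least such $w$. Note that $f(z)<z$.

Given a rainbow 3-AP-free coloring $c$, take $P$ from Lemma~\ref{le:sample} and build a set $W$ of quiet elements, starting from $W=\emptyset$. As long as the set $U$ of quiet elements outside $D(W)$ has size at least $\varepsilon n/2$, some $w\in U$ is the least term of at least $\gamma n$ 3-APs in $U$. Add it to $W$, which puts the largest terms of these progressions into $D(W)$. The process stops with $|W|\leq1/\gamma$ and $|U|<\varepsilon n/2$.

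Call $z\in A$ \emph{exceptional} if either $z\in D(W)$ and $c(z)\neq c(f(z))$, or $z\notin D(W)$ and $c(z)\notin P(z)$. At most $n^{3/4}/\gamma+\varepsilon n/2\leq\varepsilon n$ elements are exceptional. There are $2^{o(n)}$ choices for $(P,W)$, and at most $\sum_{j\leq\varepsilon n}\binom nj r^j\leq(er/\varepsilon)^{\varepsilon n}\leq2^{\eta n/2}$ choices for the exceptional elements and their colors. If we now color the rest of $A$ in increasing order, each element has at most two possible colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subset}]
Put $\xi=3/(8\log_2r)$. If $(1-\xi)n\leq|A|<n$, then Theorem~\ref{th:main} and (\ref{eq:lower}) give
$$g_r(A)\leq\binom r2 2^{n-1}+2^{n-n/120}<g_r([n]).$$
If $|A|<(1-\xi)n$, then Lemma~\ref{le:any} with $\eta=\xi$ gives $g_r(A)<2^n\leq g_r([n])$.
\end{proof}

\end{document}
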